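\documentclass[11pt]{revtex4-2}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=red,urlcolor=blue,citecolor=blue]{hyperref}
\newcommand{\Lc}{\check{\mathcal L}}
\newcommand{\Dc}{\check{\mathcal D}}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathbb C}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\stmt}[2]{\vskip 4mm\noindent{\bf #1:} {\it #2}\par}
\newcommand{\pf}{\vskip 2mm\noindent{\it Proof:}\\}
\newcommand{\fin}{\hfill$\square$\vskip 4mm}

\begin{document}
\title{Optimal Oscillator Decomposition of Quantum Master Equations: The Damped Spin and Multi-Level Cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many harmonic oscillators are needed for their Jordan-Schwinger bilinears to obey a prescribed $d$-level master equation exactly, under a completely positive evolution and for every total number of quanta. The answer is $d(d-1)$. This number suffices for all master equations, and it is necessary for a generic jump operator and for the spin lowering operator. For equations with one jump operator, $d$ oscillators suffice exactly when that operator is Hermitian, unitary or of rank one, up to shift and scale. For the damped qubit we give the two-oscillator master equation and its complete damping basis in closed form.
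\end{abstract}
\maketitle

\section{Introduction}
Relaxation in physics, chemistry and biology is commonly modelled by a Markov process, whose probabilities obey a master equation
\begin{equation}\label{classical}
\frac{d\vec P}{dt}=M\vec P
\end{equation}
with a matrix of rates $M$ \cite{VanKampen}. For a quantum system with $d$ levels, a density matrix takes the place of $\vec P$. AlMasri and Wahiddin \cite{AW} proposed a quantum decomposition algorithm (QDA) that rewrites the eigenvalue problem of a damped qubit through the Jordan-Schwinger map on two oscillators, and they suggested that it extends to all multi-level systems. Their relations hold when the oscillators share one quantum. With more quanta, substituting bilinears into the master equation no longer gives the original eigenvalues. We ask when some other master equation for the oscillators does give them, for every number of quanta.

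Several constructions are related to this question. Direct substitution on $d$ modes describes collective dissipation \cite{Silva}, whose spin spectrum was obtained in \cite{Ribeiro}. Independent dissipation of many emitters can be written with $d^2$ bosonic superoperators \cite{Bolanos,Sukharnikov} or in the Schur-Weyl basis \cite{Bastin,Lloyd}. These methods retain all correlations between emitters, whereas we prescribe only the one-body dynamics. The purification of permutation-invariant states \cite{TWZ,Lowe} leads to a solution of our problem with $d^2$ physical oscillators. For qubits, a symmetric extension of a state can be replaced by a bosonic one with the same marginal \cite{Myhr,Li}, and this static result underlies the existence of a solution for $d=2$.

In this work we show that the exact number of oscillators is $d(d-1)$ for every $d\ge2$ (Theorem 3.3). We classify the jump operators that need only $d$ oscillators (Theorem 3.2), and we solve the damped spin for all numbers of quanta (Theorem 3.1). To our knowledge, neither the optimal number nor the classification was known.

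\section{The quantum master equation and its damping basis}
Set $\hbar=1$. A Markovian master equation $\partial_t\rho=\mathcal L\rho$ on $\C^d$ is determined by its action on observables, $\Tr(A\,\mathcal L\rho)=\Tr(\rho\,\Lc A)$. This action has the Lindblad form \cite{Lindblad,GKS}
\begin{equation}\label{master}
\Lc A=i[H,A]+\sum_\alpha\Dc[X_\alpha]A,\qquad
\Dc[X]A=X^\dagger AX-\tfrac12\{X^\dagger X,A\}.
\end{equation}
The rates are absorbed into the jump operators $X_\alpha$, and our $\Dc$ is half that of \cite{AW}. The maps $e^{t\Lc}$, $t\ge0$, are unital and completely positive. Equation (\ref{classical}) is recovered on diagonal matrices from the rank-one jump operators $\sqrt{M_{ij}}\,|i\rangle\langle j|$, $i\ne j$. For complex $\beta$ and $c$,
\begin{equation}\label{shift}
\Dc[\beta X]=|\beta|^2\Dc[X],\qquad
\Dc[X+c]=\Dc[X]+\tfrac12[cX^\dagger-\bar cX,\;\cdot\;],
\end{equation}
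so shifting a jump operator only changes the Hamiltonian.

A damping basis \cite{Briegel} is a pair of operator bases with
\begin{equation}
\Lc A_k=\lambda_kA_k,\qquad \mathcal L\rho_k=\lambda_k\rho_k,\qquad \Tr(A_k\rho_l)=\delta_{kl}.
\end{equation}
It gives the solution $\rho(t)=\sum_ke^{\lambda_kt}\Tr(A_k\rho(0))\rho_k$.

Our basic example is a qubit with levels $|e\rangle$ and $|g\rangle$. Put $\sigma_e=|e\rangle\langle e|$ and $\sigma_-=\sigma_+^\dagger=|g\rangle\langle e|$, and let
\begin{equation}\label{qubit}
\Lc=i\omega[\sigma_e,\,\cdot\,]+(1-\nu)\Gamma\,\Dc[\sigma_-]+\nu\Gamma\,\Dc[\sigma_+]+\Gamma^\star\Dc[\sigma_e],\qquad 0\le\nu\le1 .
\end{equation}
The case $\nu=0$, spontaneous emission with dephasing, is the one treated in \cite{AW}. The operators $1$, $\sigma_\pm$ and $\sigma_e-\nu$ are eigenoperators of $\Lc$, with eigenvalues $0$, $\pm i\omega-(\Gamma+\Gamma^\star)/2$ and $-\Gamma$.

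\section{The Algorithm}
Assign $m$ oscillators to each of the $d\ge2$ levels. The Jordan-Schwinger map \cite{Jordan,Schwinger} is
\begin{equation}
J(A)=\sum_{s=1}^m\sum_{i,j=1}^dA_{ij}\,a_{is}^\dagger a_{js},\qquad [J(A),J(B)]=J([A,B]).
\end{equation}
It preserves the sector $\F_N=\mathrm{Sym}^N(\C^d\otimes\C^m)$ of states with $N$ quanta.

\stmt{Definition 3.1}{A lift of $\Lc$ to $\F_N$ is a generator $\G$ of Lindblad form on the operators of $\F_N$ such that
\begin{equation}\label{lift}
\G J(A)=J(\Lc A)\qquad\text{for all } d\times d \text{ matrices } A.
\end{equation}
We say that $\Lc$ lifts to $dm$ oscillators if it has a lift to $\F_N$ for every $N\ge1$.}
\vskip 3mm

Under a lift, each eigenoperator $A_k$ becomes an eigenoperator $J(A_k)$ with the same eigenvalue. The matrix $\rho$ defined by $\Tr(A\rho)=\langle J(A)\rangle/N$ obeys the original master equation for every initial state in $\F_N$. Lifts can be added, and $i[J(H),\cdot\,]$ lifts $i[H,\cdot\,]$. By (\ref{shift}), the existence of a lift is therefore independent of $H$ and of shifts of the jump operators.

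Consider first the qubit with $m=1$. Write $a,b$ for the oscillators of $e,g$, and $n_a,n_b$ for their number operators. The substitution $\sigma_-\to b^\dagger a$ gives
\begin{equation}
\Dc[b^\dagger a]\,n_a=-n_a(n_b+1),
\end{equation}
which equals the required $-n_a$ only for $N\le1$. The extra term is stimulated emission into $b$. To remove it we need a channel that adds one quantum to a mode and leaves its amplitude unchanged.

For a mode $b$ and $j=0,1,\dots$, define
\begin{equation}
W_j|n\rangle=\begin{cases}(n+1)^{-1/2}\,|n+1\rangle,&n\ge j,\\ 0,&n<j,\end{cases}
\qquad \Psi_b(T)=\sum_jW_j^\dagger TW_j .
\end{equation}
This is a shift combined with dephasing in the number basis, a device similar to the one used in \cite{Li}. For $n\ge k\ge0$, exactly $n-k+1$ values of $j$ contribute to
\[
\langle n-k|\Psi_b(b^k)|n\rangle=\frac{n-k+1}{\sqrt{(n-k+1)(n+1)}}\sqrt{\frac{(n+1)!}{(n+1-k)!}}=\sqrt{\frac{n!}{(n-k)!}},
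\]
and all other matrix elements vanish. Hence $\Psi_b(b^k)=b^k$, and in particular $\Psi_b(1)=1$. Also $n_bW_j=W_j(n_b+1)$, and $b^{\dagger r}b^r$ is the falling factorial $(n_b)_r$, which satisfies $(n+1)_r=(n)_r+r(n)_{r-1}$. Therefore
\begin{equation}\label{adder}
\Psi_b(b^{\dagger r}b^{r+k})=b^{\dagger r}b^{r+k}+r\,b^{\dagger(r-1)}b^{r-1+k}.
\end{equation}

For the master equation (\ref{qubit}) we now put
\begin{align}\label{qubitlift}
\G T={}&i\omega[n_a,T]+(1-\nu)\Gamma\left(a^\dagger\Psi_b(T)a-\tfrac12\{n_a,T\}\right)\nonumber\\
&+\nu\Gamma\left(b^\dagger\Psi_a(T)b-\tfrac12\{n_b,T\}\right)+\Gamma^\star\Dc[n_a]T .
\end{align}
This has Lindblad form on each $\F_N$; the jump operators for emission, for example, are proportional to $W_ja$. Below, $|n\rangle$ denotes the state of $\F_N$ with $n_a=n$, and colons denote normal ordering.

\stmt{Theorem 3.1}{The generator (\ref{qubitlift}) lifts (\ref{qubit}) to two oscillators. On $\F_N$, the space of spin $N/2$, it is diagonalizable with eigenvalues
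\begin{equation}\label{spectrum}
\lambda_{kq}=i\omega k-\Gamma\left(q+\tfrac{|k|}2\right)-\tfrac{\Gamma^\star}{2}k^2,\qquad k\in\mathbb Z,\quad q=0,1,\dots,N-|k|.
\end{equation}
For $k\ge0$ its damping basis is
\begin{equation}
T_{kq}=\;:\!(a^\dagger b)^k\big((1-\nu)a^\dagger a-\nu b^\dagger b\big)^q\!:\,,\qquad
\rho_{kq}=\frac1{q!}\sum_{n=0}^{N-k}\frac{f_n}{w_n}\,|n\rangle\langle n+k|,
\end{equation}
where
\[
w_n=\sqrt{\frac{(n+k)!\,(N-n)!}{n!\,(N-k-n)!}},\qquad
\sum_nf_nx^ny^{N-k-n}=(x-y)^q\big(\nu x+(1-\nu)y\big)^{N-k-q}.
\]
For negative $k$, take $T_{kq}=T_{-k,q}^\dagger$ and $\rho_{kq}=\rho_{-k,q}^\dagger$.}
\pf
Fix $k\ge0$ and represent the operator $a^{\dagger(p+k)}a^pb^{\dagger r}b^{r+k}$ by the monomial $x^py^r$. By (\ref{adder}) and its adjoint, the two brackets in (\ref{qubitlift}) act on these monomials as $x(\partial_y-\partial_x)-k/2$ and $y(\partial_x-\partial_y)-k/2$. Thus $\G$ acts as
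\[
i\omega k-\tfrac\Gamma2k-\tfrac{\Gamma^\star}2k^2-\Gamma\big((1-\nu)x-\nu y\big)(\partial_x-\partial_y).
\]
Since $(\partial_x-\partial_y)((1-\nu)x-\nu y)=1$, we obtain $\G T_{kq}=\lambda_{kq}T_{kq}$. Negative $k$ follows by taking adjoints. The cases $|k|+q=1$, together with conservation of $N$, give (\ref{lift}).

The operator represented by $x^py^r$ sends $|n\rangle$ to $w_n\,(n)_p(N-k-n)_r|n+k\rangle$. The binomial theorem then gives
\[
\langle n+k|T_{kq'}|n\rangle=q'!\,w_n\,[t^{q'}]\,\big(1+(1-\nu)t\big)^n(1-\nu t)^{N-k-n},
\]
where $[t^{q'}]$ extracts a coefficient. At $x=1+(1-\nu)t$ and $y=1-\nu t$, the polynomial defining $f_n$ equals $t^q$. Hence $\Tr(T_{kq'}\rho_{kq})=\delta_{qq'}$. Traces with different $k$ vanish. There are $(N+1)^2$ pairs $(k,q)$, so the two families are dual bases, and the $\rho_{kq}$ are the right eigenoperators.\fin

For $N=1$ and $\nu=0$ we recover the four eigenvalues of \cite{AW}. In general, the left eigenoperators are normal-ordered products of those of the qubit, and for $\Gamma^\star=0$ the eigenvalues add. The spectrum is then part of that of a damped oscillator \cite{Briegel}. The block $k=0$ is the classical Ehrenfest urn with its Krawtchouk polynomials \cite{Karlin}.

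We next ask how far one oscillator per level can go. Call $X$ {\it elementary} if $X=c+\beta Y$, where $c,\beta\in\C$ and $Y$ is Hermitian, unitary or of rank one. Subtracting an eigenvalue shows that every $2\times2$ matrix is elementary.

\stmt{Theorem 3.2}{Let $m=1$.

(a) If all jump operators of $\Lc$ are elementary, then $\Lc$ lifts to $d$ oscillators.

(b) If $X$ is not elementary, then $\Lc=i[H,\cdot\,]+\Dc[X]$ has no lift to $\F_N$ for any $N\ge2$.}
\pf
Write $a_y=\sum_i\bar y_ia_i$ for $y\in\C^d$, and $B\circ C=\;:\!J(B)J(C)\!:$. The product $\circ$ is symmetric and bilinear, and
\begin{equation}\label{wick}
J(B)J(C)=B\circ C+J(BC).
\end{equation}

(a) It suffices to lift $\Dc[Y]$. If $Y$ is Hermitian, then $\Dc[Y]=-\frac12[Y,[Y,\cdot\,]]$ is lifted by $\Dc[J(Y)]$. If $Y$ is unitary, then $\Dc[Y]A=Y^\dagger AY-A$ is lifted by $\Dc[Y^{\otimes N}]$. If $Y=|u\rangle\langle v|$ with $|u|=1$, put
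\begin{equation}\label{rankone}
\G T=a_v^\dagger\Psi_{a_u}(T)a_v-\tfrac12\{a_v^\dagger a_v,T\}.
\end{equation}
In an orthonormal basis containing $u$, equation (\ref{adder}) gives $\Psi_{a_u}(J(A))=J(A)+\langle u,Au\rangle$. With $P=|v\rangle\langle v|$ we have $a_v^\dagger J(A)a_v=P\circ A$. By (\ref{wick}),
\[
\G J(A)=\langle u,Au\rangle J(P)-\tfrac12J(\{P,A\})=J(\Dc[Y]A).
\]

(b) {\it Step 1: consequences of the hypothesis.} Every $X-c$ has rank at least two. So the eigenspaces of $X$ have codimension at least two, and $d\ge3$.

The matrices $1,X,X^\dagger,X^\dagger X$ are linearly independent. Otherwise there is a nontrivial relation $\alpha X^\dagger X+\bar\beta X+\beta X^\dagger+\gamma=0$ with $\alpha,\gamma$ real. If $\alpha\neq0$, then $X+\beta/\alpha$ is a multiple of a unitary. If $\alpha=0$, then $\beta\ne0$ and $\bar\beta X+\gamma/2$ is anti-Hermitian. In both cases $X$ is elementary.

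For $d\ge3$, the joint numerical range of any three Hermitian $d\times d$ matrices is convex \cite{AuYeung}. Apply this to the Hermitian and anti-Hermitian parts of $X$ (the latter divided by $i$) and to $X^\dagger X$. By linear independence, their joint range lies in no plane, so it has interior points in $\mathbb R^3$. It follows that the numerical range of $X$ has interior points in $\C$, and that the functions
\begin{equation}\label{four}
h_0=|x|^2,\quad h_1=\langle Xx,x\rangle,\quad h_2=\langle x,Xx\rangle,\quad h_3=|Xx|^2
\end{equation}
of $x\in\C^d$ satisfy no nonzero polynomial relation.

{\it Step 2: the jump operators of a lift.} Suppose that $\G$ is a lift to $\F_N$, $N\ge2$, with jump operators $K_\alpha$. If $y\perp x$, then $a_yx^{\otimes N}=0$. Take the expectation of (\ref{lift}) in $x^{\otimes N}$ with $A=|y\rangle\langle y|$. This gives
\begin{equation}\label{rigid}
\sum_\alpha\|a_yK_\alpha x^{\otimes N}\|^2=N|\langle y,Xx\rangle|^2\,|x|^{2(N-1)} .
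\end{equation}
Define operators $X^{[k]}$ on each $\F_n$ by $(1+tX)^{\otimes n}=\sum_kt^kX^{[k]}$, so that $X^{[0]}=1$ and $X^{[1]}=J(X)$.

Let $x$ lie outside the eigenspaces of $X$. By (\ref{rigid}), $K_\alpha x^{\otimes N}$ is annihilated by every $a_y$ with $y\perp x,Xx$. It therefore lies in $\mathrm{Sym}^N\mathrm{span}(x,Xx)$, which has the basis $X^{[k]}x^{\otimes N}$, $0\le k\le N$. Write
\[
K_\alpha x^{\otimes N}=\sum_{k=0}^Nc_{\alpha k}(x)\,X^{[k]}x^{\otimes N}.
\]
By Cramer's rule, the $c_{\alpha k}$ are holomorphic outside the eigenspaces. These have codimension at least two, so the $c_{\alpha k}$ extend to entire functions by the Riemann-Hartogs extension theorem. They are invariant under scaling of $x$, hence constant. The vectors $x^{\otimes N}$ span $\F_N$, so $K_\alpha=\sum_kc_{\alpha k}X^{[k]}$.

Put $n=N-1$. For $y\perp x$,
\[
a_y\big((1+tX)x\big)^{\otimes N}=\sqrt N\,t\,\langle y,Xx\rangle\big((1+tX)x\big)^{\otimes n}.
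\]
Choose $y\perp x$ with $\langle y,Xx\rangle\ne0$ and insert this into (\ref{rigid}). We find
\begin{equation}\label{poly}
\sum_{k,l=0}^n\Big(\sum_\alpha\bar c_{\alpha,k+1}c_{\alpha,l+1}\Big)\,[s^kt^l]\,(h_0+sh_1+th_2+sth_3)^n=h_0^n .
\end{equation}
By continuity this holds for all $x$. By Step 1 it is an identity in four independent variables. The coefficients of $s^kt^l$, $0\le k,l\le n$, are nonzero polynomials in these variables, and no two of them share a monomial. Hence $\sum_\alpha|c_{\alpha1}|^2=1$, and $c_{\alpha k}=0$ for $k\ge2$. By (\ref{shift}),
\[
\G=\Dc[J(X)]+i[H',\cdot\,]
\]
for some Hermitian $H'$ on $\F_N$.

{\it Step 3: no Hamiltonian $H'$ works.} The identity $\Dc[K]T=\frac12(K^\dagger[T,K]+[K^\dagger,T]K)$ and (\ref{wick}) give
\[
\Dc[J(X)]J(A)=J(\Dc[X]A)+\tfrac12\Omega(A),\qquad
\Omega(A)=X^\dagger\circ[A,X]-[A,X^\dagger]\circ X .
\]
So (\ref{lift}) requires $\Omega(A)=[J(A),2i(H'-J(H))]$. The Jacobi identity then forces
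\[
[J(A),\Omega(B)]-[J(B),\Omega(A)]=\Omega([A,B]).
\]
Using $[J(A),B\circ C]=[A,B]\circ C+B\circ[A,C]$, this reduces to
\begin{equation}\label{curl}
[A,X^\dagger]\circ[B,X]=[B,X^\dagger]\circ[A,X]\qquad\text{on }\F_N .
\end{equation}
For a unit vector $x$, the expectation of $B\circ C$ in $x^{\otimes N}$ is $N(N-1)\langle x,Bx\rangle\langle x,Cx\rangle$. Take $A$ and $B$ anti-Hermitian, and regard $h_2$ as a map from the unit sphere to $\C$. Its derivative along $Ax$ is $dh_2(Ax)=-\langle x,[A,X]x\rangle$. Thus (\ref{curl}) says
\[
\mathrm{Im}\big(\overline{dh_2(Ax)}\,dh_2(Bx)\big)=0 .
\]
The vectors $Ax$ fill the tangent space at $x$, so $dh_2$ has real rank at most one everywhere. By Sard's theorem the numerical range of $X$ has measure zero. This contradicts Step 1.\fin

Part (a) covers every qubit master equation, every classical equation (\ref{classical}), and all transitions $|i\rangle\langle j|$ of a multi-level atom, such as the decays of a $\Lambda$ system. Part (b) shows that the method does not extend to general equations once $d\ge3$. More oscillators are then needed, and the next theorem gives their number.

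\stmt{Theorem 3.3}{(a) If $m\ge d-1$, every master equation (\ref{master}) lifts to $dm$ oscillators.

(b) Let $X$ be non-normal, with minimal polynomial of degree $\kappa$. If $m\le\kappa-2$, then $i[H,\cdot\,]+\Dc[X]$ does not lift to $dm$ oscillators.

Consequently, the least number of oscillators that serves all $d$-level master equations is $d(d-1)$.}
\vskip 3mm

The last statement follows by taking any non-normal $X$ with $\kappa=d$. Examples are a generic matrix and the lowering operator of spin $(d-1)/2$.

\vskip 3mm\noindent{\it Proof of (a):}\\
We use two standard facts \cite{Goodman}. The irreducible representations of $U(d)$ in $(\C^d)^{\otimes N}$ are the $V_\lambda$, where $\lambda$ runs over the Young diagrams with $N$ boxes and at most $d$ rows. Those in $\F_N$ are exactly the $V_\lambda$ with $N$ boxes and at most $\min(d,m)$ rows. We write $\pi(A)$ for the Lie algebra action of a matrix $A$ in any representation; on $\F_N$ it is $J(A)$. Channels are written in the Heisenberg picture.

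Suppose that every irreducible constituent of $\mathcal H$ occurs in $\mathcal H'$. Split $\mathcal H$ into orthogonal irreducible summands. Let $I_\beta$ be the projection onto the summand $\beta$, followed by an isometric intertwiner into $\mathcal H'$. We call $T\mapsto\sum_\beta I_\beta^\dagger TI_\beta$ a {\it sorting channel} from $\mathcal H$ to $\mathcal H'$. It is unital, and it maps each polynomial in the operators $\pi(A)$ on $\mathcal H'$ to the same polynomial on $\mathcal H$.

We first construct a channel $\mathcal R$ from $(\C^d)^{\otimes N}$ to $\F_N$ with $\mathcal RJ(A)=\pi(A)$. Let $\mathcal V=\bigoplus_\lambda V_\lambda$ contain each diagram with $N$ boxes and at most $d$ rows once. Let $P$ project onto the summands with exactly $d$ rows. Define a channel $\mathcal T$ on $\mathcal V$ as follows. Measure $\lambda$, and do nothing further if it has fewer than $d$ rows. Otherwise remove its first column to get $\lambda'$. The spaces $V_\lambda$ and $V_{\lambda'}$ can be identified so that
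\[
\pi_\lambda(A)=\pi_{\lambda'}(A)+\Tr A .
\]
Adjoin the system $\mathrm{Sym}^d(\C^d)$ in its maximally mixed state, and sort $V_{\lambda'}\otimes\mathrm{Sym}^d(\C^d)$ into $\mathcal V$.

The mean of $\pi(A)$ in the adjoined state is $\Tr A$, so $\mathcal T\pi(A)=\pi(A)$. Let $C=\sum_a\pi(\tau_a)^2$, where the $\tau_a$ form an orthonormal basis of traceless Hermitian matrices. Let $c>0$ be the value of $C$ on $\mathrm{Sym}^d(\C^d)$. The cross terms in $C$ have mean zero in the adjoined state, so $\mathcal TC=C+cP$. Iterating,
\[
c\sum_{k<n}\mathcal T^kP=\mathcal T^nC-C\le\|C\|\qquad\text{for all }n .
\]
The summands are positive, so $\mathcal T^kP\to0$. By compactness, the sequence $\mathcal T^k$ has a limit point $\mathcal T^\infty$. This is a channel that preserves every $\pi(A)$ and whose output states are supported on $(1-P)\mathcal V$. Since $m\ge d-1$, that space can be sorted into $\F_N$. Define $\mathcal R$ by sorting into $\mathcal V$, applying $\mathcal T^\infty$, and sorting into $\F_N$.

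Now let $\mathcal E$ be a sorting channel from $\F_N$ to $(\C^d)^{\otimes N}$. Write $X_{(l)}$ for $X$ acting on the $l$th tensor factor, and put
\begin{equation}\label{general}
\G T=\mathcal E\Big(\sum_{l=1}^NX_{(l)}^\dagger\,\mathcal R(T)\,X_{(l)}\Big)-\tfrac12\{J(X^\dagger X),T\}.
\end{equation}
The first term is completely positive and sends $1$ to $J(X^\dagger X)$, so $\G$ has Lindblad form. Expanding $\pi(A)=\sum_lA_{(l)}$ gives
\[
\sum_lX_{(l)}^\dagger\pi(A)X_{(l)}=\pi(\Dc[X]A)+\tfrac12\{\pi(X^\dagger X),\pi(A)\}.
\]
The channel $\mathcal E$ replaces $\pi$ by $J$ in this polynomial. Hence $\G J(A)=J(\Dc[X]A)$. Summing over the jump operators proves (a).\fin

For $d=2$, the existence of $\mathcal R$ is a channel form of the theorem of \cite{Li}. To prove (b) we pass to holomorphic functions, the representation also used in \cite{AW}.

\stmt{Definition 3.2}{The Bargmann space \cite{Bargmann} of $dm$ oscillators consists of the entire functions of a $d\times m$ complex matrix $Z=(z_{is})$ that are square integrable for $d\mu=\pi^{-dm}e^{-|Z|^2}dZ$, where $|Z|^2=\Tr Z^\dagger Z$. Here $a_{is}^\dagger=z_{is}$ and $a_{is}=\partial/\partial z_{is}$, and $\F_N$ consists of the homogeneous polynomials of degree $N$.}

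\stmt{Lemma 3.1}{Suppose that $\Lc=i[H,\cdot\,]+\Dc[X]$ lifts to $dm$ oscillators. Let $p(Z)$ be a $\C^d$-valued holomorphic polynomial with $Z^Tp(Z)=0$ identically. Let $Z$ be a fixed matrix plus a matrix $\xi$ of independent standard complex Gaussian variables. Then
\begin{equation}\label{test}
\mathbb E\left[\,|Z^TX^\dagger p|^2-m|X^\dagger p|^2+m|Xp|^2\,\right]\ge0 .
\end{equation}}
\pf
Let $\psi=(\psi_1,\dots,\psi_d)^T$ have entries in $\F_N$, and let $E_{ij}$ be the matrix units. For a linear map $\Phi$ on matrices, put
\[
Q(\Phi)=\sum_{i,j}\langle\psi_j,J(\Phi E_{ij})\psi_i\rangle .
\]
Since $J(A)=\sum A_{ij}a_{js}a_{is}^\dagger-m\Tr A$, we have
\begin{equation}\label{Q}
Q(\Phi)=\int\Big(\Tr\big(Z^T\Phi(\psi\psi^\dagger)\bar Z\big)-m\Tr\Phi(\psi\psi^\dagger)\Big)d\mu .
\end{equation}
In particular $Q(\mathrm{id})+m\|\psi\|^2=\int|Z^T\psi|^2d\mu$. Thus the block matrix with $(j,i)$ entry $J(E_{ij})+m\delta_{ij}$ is positive on $\F_N$.

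The map $e^{t\G}$ is unital and completely positive, so applying it to each entry preserves positivity. By (\ref{lift}),
\[
Q(e^{t\Lc})+m\|\psi\|^2\ge0\qquad(t\ge0).
\]
If $Z^T\psi=0$, the left side vanishes at $t=0$, and therefore $Q(\Lc)\ge0$. In the first trace of (\ref{Q}), only the term $X^\dagger\psi\psi^\dagger X$ of $\Lc(\psi\psi^\dagger)$ survives. Moreover $\Tr\Lc(\psi\psi^\dagger)=|X^\dagger\psi|^2-|X\psi|^2$. Hence
\begin{equation}\label{sector}
\int\left(|Z^TX^\dagger\psi|^2-m|X^\dagger\psi|^2+m|X\psi|^2\right)d\mu\ge0 .
\end{equation}

Now let $Z_*$ be the fixed matrix, and take $\psi=p(Z)\exp(\Tr Z_*^\dagger Z-|Z_*|^2/2)$. Each homogeneous component of $\psi$ is annihilated by $Z^T$, so it satisfies (\ref{sector}); the constant component is zero. The three integrals in (\ref{sector}) are finite squared Bargmann norms, so they add over these components. Finally, $|\exp(\Tr Z_*^\dagger Z-|Z_*|^2/2)|^2e^{-|Z|^2}=e^{-|Z-Z_*|^2}$. This gives (\ref{test}).\fin

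\noindent{\it Proof of Theorem 3.3(b):}\\
We construct a polynomial that violates (\ref{test}).

{\it Step 1: choice of a vector.} There are $v_0\neq0$ and $c$ with $Xv_0=cv_0$ and $X^\dagger v_0\ne\bar cv_0$. Otherwise the orthogonal complement of every eigenvector would be invariant, and $X$ would be normal by induction on $d$. Replace $X$ by $X-c$, which is allowed by (\ref{shift}). Then $m|Xv|^2<|X^\dagger v|^2$ for all $v$ near $v_0$.

Since $\kappa\ge m+2$, the vectors $v,X^\dagger v,\dots,X^{\dagger(m+1)}v$ are independent for some $v$, and hence for a dense set of $v$. Choose a unit vector $v$ with both properties. Put $w=X^\dagger v$, and choose $\varepsilon>0$ so that
\begin{equation}\label{negative}
(m-1)\varepsilon^2+m|Xv|^2-|w|^2<0 .
\end{equation}

{\it Step 2: choice of the fixed matrix.} We use the controller canonical form of linear systems theory \cite{Kailath}. Take a row vector $\varphi$ with $\varphi X^{\dagger k}v=0$ for $0\le k\le m$ and $\varphi X^{\dagger(m+1)}v=1$. Let row $s$ of $Z_0^T$ be $\varepsilon^{s-1}\varphi X^{\dagger(m-s)}$, for $s=1,\dots,m$. With $\mathbf e_s$ the standard basis of $\C^m$,
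\begin{equation}\label{Z0}
Z_0^Tv=Z_0^Tw=0,\qquad Z_0^TX^\dagger w=\mathbf e_1 .
\end{equation}
Evaluated on $X^{\dagger2}v,\dots,X^{\dagger(m+1)}v$, these rows form a triangular matrix with nonzero diagonal. So there is a $d\times m$ matrix $R$ with $Z_0^TR=1$. Put $\mathsf M=Z_0^TX^\dagger R$. For $s\ge2$, row $s$ of $Z_0^TX^\dagger$ is $\varepsilon$ times row $s-1$ of $Z_0^T$. Hence row $s$ of $\mathsf M$ is $\varepsilon\,\mathbf e_{s-1}^T$.

{\it Step 3: the polynomial.} For $r>0$ write $Z=rZ_0+\xi$, and define
\[
\eta=\xi^Tw-\mathsf M\xi^Tv,\qquad u=v-r^{-1}\eta_1w,\qquad B=r^{-1}Z^TR=1+r^{-1}\xi^TR,
\]
\begin{equation}
p(Z)=(\det B)\,u-r^{-1}R\,\mathrm{adj}(B)\,Z^Tu .
\end{equation}
This is a holomorphic polynomial in $Z$. Since $B\,\mathrm{adj}(B)=\det B$, it satisfies $Z^Tp=0$. By (\ref{Z0}) we have $Z^Tu=\xi^Tu$, so
\[
p=(\det B)\,v-r^{-1}\big(\eta_1w+R\xi^Tv\big)+O(r^{-2}).
\]
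Using (\ref{Z0}) again,
\[
Z^TX^\dagger p=\xi^Tw-\eta_1\mathbf e_1-\mathsf M\xi^Tv+O(r^{-1})=\eta-\eta_1\mathbf e_1+O(r^{-1}).
\]
All error terms are fixed polynomials in $\xi$ and $1/r$, so we may let $r\to\infty$ inside the Gaussian expectation.

For $s\ge2$ we have $\eta_s=\xi_s^Tw-\varepsilon\,\xi_{s-1}^Tv$, where $\xi_s$ is column $s$ of $\xi$. The columns are independent, so $\mathbb E|\eta_s|^2=|w|^2+\varepsilon^2$. Also $p\to v$. The left side of (\ref{test}) therefore tends to
\[
(m-1)(|w|^2+\varepsilon^2)-m|w|^2+m|Xv|^2,
\]
which is negative by (\ref{negative}). For large $r$ this contradicts Lemma 3.1.\fin

The obstruction is stable. The proof yields a sector $N$ and a vector $\psi$ with $Z^T\psi=0$ and $Q(\Lc)<0$. Since $Q$ is linear, all generators close to $\Lc$ also fail to lift, whatever their number of jump operators. Memory in the oscillator dynamics does not help either. The argument applies to any family of unital completely positive maps on $\F_N$ that send $J(A)$ to $J(e^{t\Lc}A)$.

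\vskip 5mm
{\bf The decomposition algorithm for any number of quanta:}
\vskip 3mm
\noindent 1. Write the master equation in the form (\ref{master}).\\
2. If all jump operators are elementary, take $m=1$ and lift them as in Theorem 3.2(a). Otherwise take $m=d-1$ and use (\ref{general}).\\
3. Add these generators and $i[J(H),\cdot\,]$ to obtain $\G$.\\
4. Each solution of $\Lc A=\lambda A$ gives $\G J(A)=\lambda J(A)$ in every sector, and the expectations $\langle J(A)\rangle/N$ reproduce $\rho(t)$. For the qubit (\ref{qubit}), Theorem 3.1 supplies all remaining eigenoperators.
\vskip 5mm

In conclusion, the Jordan-Schwinger decomposition of a $d$-level master equation can be made exact and completely positive for all numbers of quanta, and the optimal cost is $d(d-1)$ oscillators. Two oscillators serve every qubit, as \cite{AW} anticipated, provided that the jump operators are modified. A three-level atom with separately resolved transitions needs only three, whereas the collective decay of a spin one needs six. These are statements about exact representation, and we claim no computational speed-up. Two finer questions remain open. One is to characterize the equations with several jump operators that lift with $m=1$. The other is to find the least $m$ for each individual non-elementary jump operator that is normal or has $\kappa<d$.

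\end{document}
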